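# Logarithmic Strichartz estimates in nonpositive curvature without bilinear restriction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the lossless Strichartz estimates on time intervals of length $\lambda^{-1}\log\lambda$ on compact manifolds of nonpositive curvature, for all admissible pairs including the endpoint. Earlier proofs use microlocal decompositions and Lee's bilinear oscillatory integral theorem. We replace these by Hörmander's elementary $L^2$ lemma, applied in dimension $2d+1$.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $P=\sqrt{-\Delta}$. A pair $(p,q)$ is *admissible* if
$$\frac2p+\frac dq=\frac d2,\qquad 2\le p<\infty,\quad 2<q<\infty .$$

**Theorem.** *Suppose that $M$ has nonpositive sectional curvature. Let $(p,q)$ be admissible and $\beta\in C_c^\infty((1/2,2))$. Then, for $\lambda\ge2$,*
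$$\|e^{-it\Delta}\beta(P/\lambda)f\|_{L^p([0,\lambda^{-1}\log\lambda];L^q(M))}\le C\|f\|_2. \tag{1}$$
*Consequently,*
$$\|e^{-it\Delta}f\|_{L^p([0,1];L^q(M))}\le C\big\|(1+P)^{1/p}(\log(2+P))^{-1/p}f\big\|_2. \tag{2}$$

### Previous results

Burq, Gérard and Tzvetkov [BGT] proved (1) on $[0,\lambda^{-1}]$ for every closed manifold. This gives (2) without the logarithm.

Blair, Huang and Sogge [BHS, Theorems 1.1–1.3] obtained logarithmic gains. For $p=q=q_c:=2(d+2)/d$, they gained the power $d/(d+2)^2$ of the logarithm in nonpositive curvature and the power $1/(d+2)$ in negative curvature. They proved (1) with $p=q=4$ for negatively curved surfaces. At the endpoint $p=2$ they gained a factor $(\log\log)^{-1/2}$. Since $1/q_c\ge1/(d+2)\ge d/(d+2)^2$, the Theorem contains all of these results.

The Theorem as stated is due to Huang and Sogge [HS], and theirs is the simplest earlier proof I know. It uses auxiliary quasimode operators, pseudodifferential cutoffs to thin tubes, a Whitney decomposition, and the bilinear and microlocalized kernel estimates of [BHS]. The bilinear estimates rest on Lee's variable-coefficient version [L] of Tao's bilinear restriction theorem. The later extensions [HSTZ, HQ] use the same machinery, and Quinn's results on tori [Q] use Tao's theorem.

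### What is new

The contribution of this paper is the proof. It needs no bilinear restriction theorem, microlocal decomposition, Egorov theorem, Whitney decomposition or parabolic rescaling.

A solution on $M$ is a sum of translates of one solution on the universal cover. Where at most one translate is large, the Strichartz estimate on the cover suffices. The new ingredient is Proposition 3, which says that two translates are simultaneously large only on a small set. Its proof reduces to computing one determinant. A standard $TT^*$ argument then handles the small set.

Several ideas are borrowed. The use of the cover is Bérard's [Be]. The $TT^*$ argument on small sets and the critical height $\lambda^{d/4}$ come from Bourgain [Bo], as adapted in [BHS]. The alternative between one large term and two is a simple form of the Bourgain–Guth argument [BG], also used in [Q]. Our use of the Keel–Tao theorem on the cover parallels its use for microlocal pieces in [HS].

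## 2. Standard tools

### Notation

Let $X$ be the universal cover of $M$, with distance $r=r(x,y)$ and deck group $\Gamma$. Identify $M$ with a bounded fundamental domain $D\subset X$. Put
$$h=\lambda^{-1},\qquad T=c\log(1/h),\qquad R=e^T=h^{-c}.$$
We shall choose a small $\delta>0$, then a much smaller $c>0$, and then take $h$ small. Constants $C$, including those in exponents, do not depend on $\delta$, $c$ or $h$. Thus $R^C$ absorbs constants and powers of $T$, and is an arbitrarily small power of $1/h$ once $c$ is small.

For $Y=M$ or $X$, let
$$S_Y(t)=e^{ith\Delta_Y/2}\beta(hP_Y),$$
with kernel $K_Y(t,x,y)$, and write $S_Y^*g=\int S_Y(t)^*g(t)\,dt$. The operator $S_Y(t)S_Y(s)^*$ is $S_Y(t-s)$ with $|\beta|^2$ in place of $\beta$, so the kernel estimates below apply to it too.

Fix an even $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Derivatives on $X$ are taken in normal coordinates on unit balls.

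### Quoted results

Besides the Sobolev and Littlewood–Paley inequalities, we use four classical facts.

**(A) Keel–Tao [KT].** If $\|V(t)\|_{2\to2}\le C$ and $\|V(t)V(s)^*\|_{1\to\infty}\le C(h|t-s|)^{-d/2}$, then $\|Vf\|_{L^pL^q}\le C'h^{-1/p}\|f\|_2$ for admissible $(p,q)$.

**(B) Burq–Gérard–Tzvetkov [BGT].** On every unit interval $I$, we have $\|S_Mf\|_{L^p(I;L^q)}\le Ch^{-1/p}\|f\|_2$.

**(C) Geometry of $X$.** Balls of radius $r$ have volume at most $Ce^{Cr}$. The map $\exp_x$ is a diffeomorphism whose differential at $\xi$ has norm at most $e^{C|\xi|}$. The function $r^2$ is smooth, $\nabla_x(r^2/2)=-\exp_x^{-1}y$, and the derivatives of $r^2$ of order $k$ are $O(e^{C_kr})$.

**(D) The Hadamard parametrix** ([Be], [S, §§2.4, 3.6]). Let $\Lambda=-(2\mu)^{-1}\partial_\mu$. For a sufficiently large fixed $N$, as distributions in $\sigma$,
$$\cos(\sigma P_X)(x,y)=\sum_{j=0}^N\frac{\alpha_j(x,y)}{(2\pi)^d}\int_{\mathbb R^d}e^{ir\xi_1}\big[\Lambda^j\cos\sigma\mu\big]_{\mu=|\xi|}\,d\xi+\operatorname{Rem}(\sigma,x,y).$$
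Here $0<\alpha_0\le1$, the derivatives of $\alpha_j$ of order $k\ge0$ are $O(e^{C_kr})$, and $|\partial_\sigma^k\operatorname{Rem}|\le Ce^{C|\sigma|}$ for $k\le2$.

For the derivative bounds in (C) and (D), see also [K, Appendix B].

### The kernel

Let $\Gamma_T=\{\gamma\in\Gamma:\operatorname{dist}(D,\gamma D)\le6T\}$. By (C), $\#\Gamma_T\le R^C$.

**Lemma 1.** *Let $c$ and then $h$ be small, and let $0<|t|\le T+1$.*

*(a) If $r(x,y)\le20T$, then*
$$K_X(t,x,y)=(h|t|)^{-d/2}e^{ir^2/2ht}a(t,x,y)+O(hR^C),$$
*where $|a|\le C$ and the derivatives of $a$ of order $k$ are $O((R+|t|^{-1})^{C_k})$.*

*(b) For all $x,y\in X$, we have $|K_X(t,x,y)|\le C(h|t|)^{-d/2}$.*

*(c) For $x,y\in D$, we have $K_M(t,x,y)=\sum_{\gamma\in\Gamma_T}K_X(t,x,\gamma y)+O(1)$.*

*Proof.* We have $S_Y(t)=m(P_Y)$ with $m(\mu)=e^{-ith\mu^2/2}\beta(h|\mu|)$, and
$$\widehat m(\sigma)=h^{-1}\int e^{-i(\sigma\mu+t\mu^2/2)/h}\beta(|\mu|)\,d\mu .$$
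Write $m=m_0+m_1$, where $\widehat m_0(\sigma)=\eta(\sigma/3T)\widehat m(\sigma)$. If $|\sigma|\ge3T$ and $|\mu|\le2$, then $|\sigma+t\mu|\ge|\sigma|/4$. Integration by parts therefore shows that $m_1$ is $O(h)$ in every Schwartz seminorm. By Sobolev embedding, the kernel of $m_1(P_Y)$ is $O(h)$.

Next, $m_0(P_Y)=(2\pi)^{-1}\int\widehat m_0(\sigma)\cos(\sigma P_Y)\,d\sigma$. By finite propagation speed and uniqueness for the wave equation, $m_0(P_X)(x,y)$ vanishes for $r>6T$, and
$$m_0(P_M)(x,y)=\sum_\gamma m_0(P_X)(x,\gamma y).$$
This proves (c). It also proves (b) for $r>6T$. The rest of (b) follows from (a).

To prove (a), insert (D) in the formula for $m_0(P_X)$. The Fourier transform of $\eta(\sigma/3T)\operatorname{Rem}$ is $O(R^C\mu^{-2})$, and $m$ is supported in $|\mu|\ge1/(2h)$. So the remainder contributes $O(hR^C)$. Since $\Lambda$ is continuous on even Schwartz functions, replacing $m_0$ by $m$ in the other terms also costs $O(hR^C)$. Hence
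$$K_X=\sum_{j=0}^N\frac{\alpha_j}{(2\pi)^d}\int e^{ir\xi_1}(\Lambda^jm)(|\xi|)\,d\xi+O(hR^C).$$

Differentiation gives $(\Lambda^jm)(|\xi|)=h^je^{-ith|\xi|^2/2}\,\widehat b_j(h\xi)$, where $b_j$ is a polynomial in $t$ and $h$ whose coefficients are fixed radial Schwartz functions on $\mathbb R^d$. By the formula for the Euclidean Schrödinger kernel, the $j$th term equals
$$(2\pi iht)^{-d/2}e^{ir^2/2ht}\;h^j\alpha_j\int_{\mathbb R^d}\cos(r\zeta_1/t)\,e^{ih|\zeta|^2/2t}\,b_j(\zeta)\,d\zeta .$$
Its contribution to $a$ is $O(1)$ for $j=0$, because $\alpha_0\le1$, and $O(hR^C)$ for $j\ge1$. The derivative bounds follow from (C) and (D), since $s\mapsto\cos\sqrt s$ has bounded derivatives on $[0,\infty)$. ∎

### Hörmander's lemma

We need the $L^2$ estimate of [H] with polynomial dependence on the data. The usual proof gives this.

**Lemma 2.** *Let $L\ge2$, and let $A\in C_c^\infty(\mathbb R^n\times\mathbb R^n)$ have support of diameter at most $L$. Let $\Phi$ be real and smooth on the $1/L$-neighbourhood of $\operatorname{supp}A$. Suppose that $A$ and $\Phi$ have $C^{n+3}$ norm at most $L$ there, and that $|\det\Phi_{ZW}|\ge1/L$ on $\operatorname{supp}A$. Then, with $C=C(n)$,*
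$$\Big|\iint e^{i\Phi(Z,W)/h}A(Z,W)F_1(Z)F_2(W)\,dZ\,dW\Big|\le L^Ch^{n/2}\|F_1\|_2\|F_2\|_2 .$$

*Proof.* By Cramer's rule, the least singular value of $\Phi_{ZW}$ on $\operatorname{supp}A$ is at least $2\varepsilon$, where $\varepsilon=L^{-C}$. Using a partition of unity with $L^C$ terms, we may assume that $A$ is supported in a ball on which $\Phi_{ZW}$ varies by at most $\varepsilon$.

For $(Z,W)$ and $(Z,W')$ in this ball, the $Z$-gradient of $\Phi(Z,W)-\Phi(Z,W')$ has length at least $\varepsilon|W-W'|$. The $Z$-derivatives of this difference up to order $n+2$ are at most $L^C|W-W'|$.

Let $\mathcal T$ be the operator with kernel $e^{i\Phi/h}A$. Integrating by parts $n+1$ times bounds the kernel of $\mathcal T^*\mathcal T$ by $L^C(1+|W-W'|/h)^{-n-1}$. Schur's test gives $\|\mathcal T\|^2\le L^Ch^n$. ∎

## 3. Two waves are rarely large together

In this section $S=S_X$, and $|E|$ denotes space-time measure.

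**Proposition 3.** *There is $\delta\in(0,1/8]$ such that the following holds when $c$ and then $h$ are small enough. Let $B\subset X$ be a ball of radius $7T$. Let $f_1,f_2$ have $L^2$ norm at most $1$, with supports in $B$ at distance at least $1/R$ from each other. Then*
$$\big|\{z\in[1,T]\times B:\ |Sf_1(z)|,\,|Sf_2(z)|\ge h^{\delta-d/4}\}\big|\le h^{\delta+d/2}.$$

The idea is that the velocity joining two nearby points of this set must differ from the velocity of at least one of the two waves. We use that wave as a weight in a $TT^*$ argument.

*Proof.* Write $z=(t,x)$ and $w=(s,x')$, and set
$$\psi(z,y)=\frac{r(x,y)^2}{2t},\qquad \phi(z,w)=\frac{r(x,x')^2}{2(t-s)},\qquad v(z,y)=\nabla_x\psi=-\frac{\exp_x^{-1}y}{t}.$$

**Step 1: localization.** By (C), there is $\theta=R^{-C}$ with the following properties in the region $1/2\le t\le T+1$, $r(x,y)\le20T$:

- $v$ and its first derivatives are bounded by $1/\theta$;
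- $|\det\psi_{xy}|\ge\theta$;
- $|v(z,y_1)-v(z,y_2)|\ge3\theta$ whenever $r(y_1,y_2)\ge1/R$.

The last two follow from the bound on the differential of $\exp_x$.

Put $\rho=\theta^3$. Cover $[1,T]\times B$ by $R^C$ sets of the form $Q=[t_0-\rho,t_0+\rho]\times B(x_0,\rho)$. Cut each $f_j$ into $R^C$ pieces, each supported in a ball of radius $\rho$ centred in $\operatorname{supp}f_j$.

By the pigeonhole principle, we may assume that $\operatorname{supp}f_j\subset B(y_j,\rho)$ with $r(y_1,y_2)\ge1/R$, and it suffices to prove
$$|E|\le R^Ch^{2\delta+d/2} \tag{3}$$
for
$$E=\{z\in Q:\ |Sf_1(z)|,\,|Sf_2(z)|\ge2H\},\qquad H=R^{-C}h^{\delta-d/4}.$$
Indeed, the extra factor $h^\delta$ in (3) absorbs all powers of $R$ when $c$ is small.

Use normal coordinates centred at $x_0$, $y_1$ and $y_2$, and absorb volume densities into amplitudes. Put $v_j=v((t_0,x_0),y_j)\in\mathbb R^d$. Then $|v_1-v_2|\ge3\theta$, and
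$$|v_j|\le1/\theta,\qquad v(z,y)=v_j+O(\theta^2)\quad\text{on }2Q\times B(y_j,2\rho). \tag{4}$$
By Lemma 1(a), on $Q$ the wave $Sf_j$ differs by $O(hR^C)$ from
$$U_j(z)=(ht)^{-d/2}\int e^{i\psi(z,y)/h}a(z,y)f_j(y)\,dy. \tag{5}$$
Hence $|U_1|,|U_2|\ge H$ on $E$.

**Step 2: $TT^*$.** Let $g=Sf_1/|Sf_1|$ on $E$ and $g=0$ elsewhere. Then
$$H^2|E|^2\le|\langle Sf_1,g\rangle|^2\le\|S^*g\|_2^2=\iint\langle S(t)S(s)^*g(s),g(t)\rangle\,ds\,dt .$$
Let $\tau=h^{4\delta}$, and assume $c\le4\delta$, so that $R\le1/\tau$. Split the last integral with the cutoff $\eta((t-s)/\tau)$. Since $S(t)$ is bounded on $L^2$, the part near the diagonal is at most $C\tau\|g\|_2^2=C\tau|E|$. In the other part, apply Lemma 1(a). Its error term contributes at most $hR^C|E|^2\le\tau|E|$.

Split the main term according to the velocity $\omega=(x-x')/(t-s)$, using
$$\chi_2(\omega)=\eta(|\omega-v_1|/\theta),\qquad\chi_1=1-\chi_2 .$$
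We obtain
$$H^2|E|^2\le C\tau|E|+|J_1|+|J_2|, \tag{6}$$
where
$$J_j=h^{-d/2}\iint e^{i\phi(z,w)/h}A_j(z,w)\,g(w)\overline{g(z)}\,dz\,dw$$
and the smooth amplitude $A_j$ is supported where
$$|t-s|\ge\tau,\qquad|\omega-v_j|\ge\theta. \tag{7}$$

**Step 3: regrouping the variables.** Fix $j\in\{1,2\}$. Write $g=U_jG$, where $G$ vanishes off $E$ and $\|G\|_2^2\le H^{-2}|E|$. Substituting (5) for both copies of $U_j$ gives
$$J_j=h^{-3d/2}\iint e^{i\Phi/h}A\;\big[\,\overline{G(z)}f_j(y')\,\big]\,\big[\,G(w)\overline{f_j(y)}\,\big]\,dZ\,dW,$$
where
$$Z=(z,y'),\qquad W=(w,y),\qquad\Phi=\phi(z,w)-\psi(z,y)+\psi(w,y').$$
Note that $z$ is grouped with $y'$, and $w$ with $y$. Each bracket is a function on $\mathbb R^{2d+1}$ of $L^2$ norm at most $\|G\|_2$.

We include in $A$ smooth cutoffs to $z,w\in2Q$ and $y,y'\in B(y_j,2\rho)$. Step 4 will show that
$$|\det\Phi_{ZW}|\ge\theta^4\quad\text{on }\operatorname{supp}A. \tag{8}$$
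By (7), (8), (C) and Lemma 1(a), Lemma 2 then applies with $n=2d+1$ and $L=\tau^{-C}$. Since $h^{-d/2}H^{-2}=R^Ch^{-2\delta}\le\tau^{-C}$, it gives
$$|J_j|\le\tau^{-C}h^{-3d/2}\,h^{(2d+1)/2}H^{-2}|E|\le\tau^{-C_1}h^{1/2}|E|,$$
with $C_1\ge0$ independent of $\delta$ and $c$.

Choose $\delta=1/(8(C_1+1))$, so that $\tau^{-C_1}h^{1/2}=\tau$. Then (6) yields $|E|\le C\tau H^{-2}$, which is (3).

**Step 4: the determinant.** Abbreviate $v=v(z,y)$ and $v'=v(w,y')$. Put $\nu=\nabla_x\phi$ and $\nu'=-\nabla_{x'}\phi$. The phases satisfy the eikonal equations
$$\psi_t+\tfrac12|\nabla_x\psi|^2=0,\qquad\phi_t+\tfrac12|\nabla_x\phi|^2=0,\qquad\phi_s-\tfrac12|\nabla_{x'}\phi|^2=0,$$
with Riemannian gradients and norms. Differentiating them in $y$, $w$ and $z$ respectively gives
$$(1,v)\,\psi_{zy}=0,\qquad(1,\nu)\,\phi_{zw}=0,\qquad\phi_{zw}\,(1,\nu')^{\mathsf T}=0. \tag{9}$$

The rows of $\Phi_{ZW}$ are indexed by $(t,x,y')$ and its columns by $(s,x',y)$. Add to the $t$-row the combination of the $x$-rows with coefficients $v$. Add to the $s$-column the combination of the $x'$-columns with coefficients $v'$. By the first identity in (9), used at $(z,y)$ and at $(w,y')$, the matrix becomes
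$$\begin{pmatrix}\kappa&*&0\\ *&*&-\psi_{xy}(z,y)\\ 0&\psi_{xy}(w,y')^{\mathsf T}&0\end{pmatrix},\qquad\kappa=(1,v)\,\phi_{zw}\,(1,v')^{\mathsf T}.$$
Therefore
$$|\det\Phi_{ZW}|=|\kappa|\,|\det\psi_{xy}(z,y)|\,|\det\psi_{xy}(w,y')|\ge\theta^2|\kappa| .$$
By the other two identities in (9),
$$\kappa=(v-\nu)\,\phi_{xx'}\,(v'-\nu')^{\mathsf T}.$$

Both $x$ and $x'$ lie within $2\rho$ of the origin of normal coordinates, so
$$(t-s)\,\phi_{xx'}=-I+O(\rho),\qquad\nu,\nu'=\omega+O(\rho|\omega|).$$
Put $\xi=v_j-\omega$. By (7) and (4), we have $|\xi|\ge\theta$ and $\rho|\omega|\le\rho|\xi|+\theta^2\le2\theta|\xi|$. Using (4) again, both $v-\nu$ and $v'-\nu'$ equal $\xi+O(\theta|\xi|)$. Thus
$$(t-s)\,\kappa=-|\xi|^2\,(1+O(\theta)).$$
Since $|t-s|\le4\rho$ and $\theta$ is small, $|\kappa|\ge\theta^2$. This proves (8). ∎

## 4. Proof of the Theorem

We first show that, for a fixed small $c$ and all small $h$,
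$$\|S_Mf\|_{L^p([0,T];L^q(M))}\le Ch^{-1/p}\|f\|_2. \tag{10}$$

We may assume $p\le q$. The other admissible pairs follow by interpolating the case $p=q=q_c$ with the trivial $L^\infty L^2$ bound. By (B), we need only consider $t\in[1,T]$.

Let $\iota$ be the injectivity radius of $M$. After splitting $f$ into a fixed number of pieces, we may assume that $\|f\|_2=1$ and that $f$ is supported in a subset of $D$ of diameter at most $\iota$.

Extend $f$ by zero to $X$. For $\gamma\in\Gamma_T$, the functions $f\circ\gamma^{-1}$ are supported in one ball of radius $7T$ containing $D$. Their supports are at distance at least $\iota\ge1/R$ from one another, because nontrivial deck transformations move every point by at least $2\iota$. Put
$$u=S_Mf,\qquad u_\gamma(t,x)=\big(S_X(f\circ\gamma^{-1})\big)(t,x)=(S_Xf)(t,\gamma^{-1}x).$$
By Lemma 1(c),
$$u=\sum_{\gamma\in\Gamma_T}u_\gamma+O(1)\quad\text{on }[1,T]\times D .$$

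Let $E\subset[1,T]\times D$ be the set where at least two of the $|u_\gamma|$ are at least $h^{\delta-d/4}$. There are at most $R^C$ pairs, so Proposition 3 gives
$$|E|\le R^Ch^{\delta+d/2}. \tag{11}$$
Off $E$ we have $|u|\le\max_\gamma|u_\gamma|+R^Ch^{\delta-d/4}$. Hence, everywhere on $[1,T]\times D$,
$$|u|\le\max_\gamma|u_\gamma|+\min\big(|u|,\,R^Ch^{\delta-d/4}\big)+\mathbf 1_E|u| .$$
We bound the $L^pL^q$ norm of each of these three terms by $Ch^{-1/p}$.

**The first term.** The translates of $D$ tile $X$, so
$$\int_D\max_\gamma|u_\gamma(t,x)|^q\,dx\le\sum_\gamma\int_{\gamma^{-1}D}|S_X(t)f|^q\le\|S_X(t)f\|_{L^q(X)}^q .$$
By Lemma 1(b), we may apply (A) to $V(t)=\mathbf 1_{[0,T]}(t)S_X(t)$. This gives the required bound.

**The second term.** At each time this function has $L^2$ norm at most $C$ and $L^\infty$ norm at most $R^Ch^{\delta-d/4}$. Admissibility says that $\frac d4(1-\frac2q)=\frac1p$. Its $L^pL^q$ norm is therefore at most
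$$R^Ch^{\delta(1-2/q)}h^{-1/p},$$
which is at most $h^{-1/p}$ when $c$ is small.

**The third term.** By duality, it suffices to prove $\|S_M^*g\|_2^2\le Ch^{-2/p}$ when $g$ vanishes off $E$ and $\|g\|_{L^{p'}L^{q'}}=1$. Put $g_k=\mathbf 1_{[k,k+1)}(t)\,g$ and expand
$$\|S_M^*g\|_2^2=\sum_{k,l}\langle S_M^*g_k,S_M^*g_l\rangle .$$
By (B) and the inequality $p'\le2$, the terms with $|k-l|\le1$ contribute at most
$$Ch^{-2/p}\sum_k\|g_k\|_{L^{p'}L^{q'}}^2\le Ch^{-2/p}.$$

In the remaining terms $1\le|t-s|\le T$. There the kernel of $S_M(t)S_M(s)^*$ is bounded by $R^Ch^{-d/2}$, by Lemma 1(b) and (c). Since $p\le q$, Hölder's inequality gives
$$\|g\|_{L^1L^1}\le\|\mathbf 1_E\|_{L^pL^q}\le T^{1/p-1/q}|E|^{1/q}.$$
By (11), these terms contribute at most
$$R^Ch^{-d/2}|E|^{2/q}\le R^Ch^{2\delta/q}h^{-2/p},$$
which is at most $h^{-2/p}$ when $c$ is small. This proves (10).

**Deduction of (1) and (2).** Rescale time in (10) and use unitarity. This gives the bound in (1) on every interval of length $\frac c2\lambda^{-1}\log\lambda$, for large $\lambda$. A bounded number of such intervals covers $[0,\lambda^{-1}\log\lambda]$, and for bounded $\lambda$ the estimate is trivial. This proves (1).

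Covering $[0,1]$ by $O(\lambda/\log\lambda)$ such intervals gives
$$\|e^{-it\Delta}\beta(P/\lambda)f\|_{L^p([0,1];L^q)}\le C\Big(\frac\lambda{\log\lambda}\Big)^{1/p}\|\mathbf 1_{[\lambda/2,2\lambda]}(P)f\|_2 .$$
Take a dyadic partition of unity $1=\sum_{k\ge0}\beta_k$, with $\beta_k=\beta(2^{-k}\,\cdot)$ for $k\ge1$. The Littlewood–Paley inequality [BGT] states that
$$\|F\|_q\le C\Big(\sum_k\|\beta_k(P)F\|_q^2\Big)^{1/2},\qquad2\le q<\infty .$$
Apply it to $F=e^{-it\Delta}f$, and use Minkowski's inequality, which is allowed since $p\ge2$. The term $k=0$ is trivial, and summing the others gives (2). ∎
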